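\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
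\numberwithin{equation}{section}

\begin{document}

\title{The $p$-adic valuation of central $L$-values on unitary groups along non-commutative $p$-adic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an Iwasawa-type formula for the $p$-adic valuation of central standard $L$-values of automorphic forms on a definite unitary group of any rank, as the level grows through the powers of a split prime $p$. No ordinarity or finite slope condition is imposed. The formula holds for almost all forms, with a power saving. Its terms are a non-abelian Gauss sum, one of finitely many $\mu$-invariants, and a $\lambda$-term which tends to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Iwasawa theory predicts that the $p$-part of an $L$-value varies regularly in a $p$-adic family. For the twists of a fixed motive along a $\Z_p$-extension, the regularity takes the shape
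\begin{equation}\label{eq:shape}
v_p(L\text{-value})=(\text{local term})+\mu+\frac{\lambda}{p^{m-1}(p-1)}
\end{equation}
at characters of order $p^m$. For Hecke characters of an imaginary quadratic field at a split prime, this follows from the work of Katz \cite{Ka}. Pollack \cite{Po} obtained such a formula for cyclotomic twists of supersingular elliptic curves. Burungale, Kobayashi and Ota \cite{BKO} obtained one for anticyclotomic twists of CM elliptic curves at inert primes, in response to a question of Rubin \cite{Ru}. In each case the last two terms of \eqref{eq:shape} come from the Weierstrass preparation theorem.

The wider problem behind \cite{BKO} is to understand valuations of $L$-values in non-ordinary families in general (see also \cite{BKNO}). Among the automorphic forms of $p$-power level, the twists of any given form are a very thin subset. The aim of this paper is to establish a version of \eqref{eq:shape} in which the form itself varies, with arbitrary ramification at $p$, and for $L$-functions of arbitrarily large degree. The group $\Z_p$ is then replaced by $\GL_n(\Z_p)$.

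Let $K$ be an imaginary quadratic field, with quadratic character $\eta$. Let $V$ be a positive definite Hermitian space over $K$ of dimension $n\ge 2$, and put $G=\mathrm{U}(V)$. Let $p$ be an odd prime split in $K$ and $\ell\ne p$ an auxiliary split prime. Fix an isomorphism $\iota:\C\cong\ov{\Q}_p$, and use it to define $v_p$ on $\C$, with $v_p(p)=1$. Let $\chi$ be a unitary Hecke character of $K$, unramified at $p\ell$, such that
\[
\chi|_{\A^\times}=\eta^n,\qquad \chi_\infty(z)=(z/|z|)^{\pm n}.
\]
Let $S$ be a finite set of primes containing $2$, $p$, $\ell$ and the primes at which $K$, $V$ or $\chi$ ramifies.

Identify $G(\Q_p)$ and $G(\Q_\ell)$ with general linear groups. Let $\Gamma_m\subset\GL_n(\Z_p)$ be the principal congruence subgroup of level $p^m$, $m\ge1$. Fix a tame level $U^p=\prod_{q\neq p}U_q$, where $U_q$ is the stabilizer of a self-dual lattice for $q\notin S$ and $U_\ell$ is the principal congruence subgroup of level $\ell$. Assume that $\prod_{q\ne p,\ell}U_q$ is neat. Let $\cA_m$ be the space of functions
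\[
G(\Q)\backslash G(\A_f)/U^p\Gamma_m\longrightarrow\C
\]
which generate a sum of cuspidal representations of $\GL_n(\F_\ell)$. It is a direct sum of Hecke eigenspaces $\cA_m[\Pi]$, indexed through base change by a finite set $\fF_m$ of conjugate self-dual cuspidal representations $\Pi$ of $\GL_n(\A_K)$ (cf.~\S\ref{ss:forms}). Let $\PP_m$ be the probability measure on $\fF_m$ which gives $\Pi$ the mass $\dim\cA_m[\Pi]/\dim\cA_m$.

\subsubsection*{Results}
The choices of $\iota$ and $\chi_\infty$ single out a prime $\fp$ of $K$ above $p$ (cf.~\S\ref{ss:operator}). Let $\psi$ be the standard additive character. For a period $\Omega\in\C^\times$ independent of $\Pi$, put
\[
\sL(\Pi)=\frac{1}{\gamma(\frac12,\Pi_\fp\otimes\chi_\fp,\psi)}\cdot\frac{L^S(\frac12,\Pi\otimes\chi)}{\Omega}.
\]
The Godement--Jacquet factor $\gamma(\frac12,\Pi_\fp\otimes\chi_\fp,\psi)$ is finite and non-zero. For supercuspidal $\Pi_\fp$ it is a non-abelian Gauss sum. The natural $\Omega$ is a power of the CM period of $K$; another choice only translates all the $\mu_i$ below.

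\begin{thm}\label{thm:main}
There exist rational numbers $\mu_1<\dots<\mu_r$, rational numbers $c_1,\dots,c_r>0$ and $c_\infty\ge0$ with $c_1+\dots+c_r+c_\infty=1$, and $\delta_0>0$ with the following properties.
\begin{itemize}
\item[i)] Uniformly for $m\ge1$ and $0<\delta\le\delta_0$, we have
\begin{align*}
\PP_m\bigl(|v_p(\sL(\Pi))-\mu_i|<\delta\bigr)&=c_i+O\Bigl(\sqrt{m/(\delta p^m)}\Bigr)\qquad(1\le i\le r),\\
\PP_m\bigl(\sL(\Pi)=0\bigr)&=c_\infty+O\Bigl(\sqrt{m/p^m}\Bigr).
\end{align*}
\item[ii)] If $r\ge1$, then $v_p(\sL(\Pi))\ge\mu_1$ for every $m$ and every $\Pi\in\fF_m$. If $r=0$, then all the $\sL(\Pi)$ vanish.
\item[iii)] We have $r\ge1$ as soon as the groups $U_q$ for $q\in S\setminus\{p,\ell\}$ are sufficiently small.
\end{itemize}
\end{thm}

To compare this with \eqref{eq:shape}, fix $T\geq 1$ and take $\delta=Tm/p^m$ with $m$ large. Outside a subset of $\fF_m$ of measure $O(T^{-1/2})$, every non-zero central value then satisfies
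\[
v_p\left(\frac{L^S(\frac12,\Pi\otimes\chi)}{\Omega}\right)
=v_p\bigl(\gamma(\tfrac12,\Pi_\fp\otimes\chi_\fp,\psi)\bigr)+\mu_i+\frac{\lambda(\Pi)}{p^m},
\qquad |\lambda(\Pi)|<Tm,
\]
for some $i$. By i) and ii), the number $\mu_1$ is the infimum of $v_p(\sL(\Pi))$ over the whole tower. So the existence of a single form with $v_p(\sL(\Pi))<x$ forces the same inequality for a positive proportion of all forms of large level.

\begin{remark}\leavevmode
\begin{itemize}
\item[$\bullet$] For ordinary forms and families on unitary groups, $p$-adic $L$-functions were constructed by Eischen--Wan \cite{EW} and Eischen--Harris--Li--Skinner \cite{EHLS}. Our infinity types place all the Hodge--Tate weights at $\fp$ on one side. In such a range Loeffler \cite{Lo} predicts a $p$-adic $L$-function on an entire deformation space. Theorem \ref{thm:operator} is a statement of that kind, but interpolation alone does not control valuations at classical points (cf.~Remark \ref{rem:heis}).
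\item[$\bullet$] The theorem has definite limits. It concerns almost all forms, not all but finitely many. We do not determine the $\mu_i$, and in particular we prove no vanishing theorem for $\mu$-invariants. We do not show that $c_\infty$ is accounted for by root numbers. Finally, $p$ splits in $K$, so the higher rank analogue of \cite{BKO} at inert primes is not treated.
\end{itemize}
\end{remark}

\subsubsection*{About the proof}
There are three steps.

First, the numbers $\sL(\Pi)$ are, up to sign and a constant, the eigenvalues of a single matrix $t$ over the Iwasawa algebra $\Lambda$ of $\Gamma_1$ (cf.~Section \ref{s:theta}). We construct $t$ by the doubling method, as in \cite{EW,EHLS}. Its boundedness comes from the integrality of theta functions at an ordinary CM point.

Next, the skew field of fractions of $\Lambda$ carries a Gauss valuation, and so $t$ has a Newton polygon. Its slopes give the $\mu_i$. An estimate going back to Harris \cite{Ha} shows that the polygon governs the growth of the powers $t^N$ at level $p^m$, up to a proportion $O(N/p^m)$ of the dimensions (cf.~Section \ref{s:eigen}).

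Finally, to read off eigenvalues from the growth of $t^N$, the exponent $N$ must exceed the depth of the congruences between eigenforms. We show that this depth is $O(m)$ on average (cf.~Section \ref{s:cong}). The bound is archimedean. It combines the Rankin--Selberg method, in the manner of Duke--Kowalski \cite{DK}, with the integrality of a determinant, a device familiar from L\"uck's approximation theorem \cite{Lu}. The gap between $m$ and $p^m$ gives the power saving.

\subsubsection*{Vistas}
It is natural to ask whether the $\mu_i$ are sums of local terms at the primes in $S$. At an inert prime the theta distribution is no longer bounded. One would like to have a non-abelian form of the generalized Gauss sums of \cite{Ru,BKO} to divide it by.

\section{The $p$-adic valuation of eigenvalues of Iwasawa matrices}\label{s:eigen}
This section provides a substitute for the Weierstrass preparation theorem (cf.~Theorem \ref{thm:eigen}).

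\subsection{The set-up}
Normalize $|x|=p^{-v_p(x)}$ on $\C_p$. Let $\cO$ be the integer ring of a complete discretely valued subfield of $\C_p$, and $k$ its residue field. Let $H$ be a uniform pro-$p$ group of dimension $d$. Put
\[
H_m=H^{p^{m-1}},\qquad q_m=[H:H_m]=p^{(m-1)d},\qquad \Lambda=\varprojlim_m\cO[H/H_m].
\]
The graded ring of $k[\![H]\!]$ for the augmentation ideal is a polynomial ring $k[X_1,\dots,X_d]$, where $X_i$ is the symbol of $g_i-1$ for topological generators $g_i$ of $H$ (cf.~\cite[Thm.~7.24]{DDMS}). Hence $k[\![H]\!]$ and $\Lambda$ are noetherian domains. The Gauss valuation $v_p$ on $\Lambda$, which measures divisibility by elements of $\cO$, is therefore additive on products. It extends to the skew field of fractions $Q$ of $\Lambda$.

Let $\cC_m$ be the space of functions $H/H_m\to\C_p$, with the supremum norm. The ring $\Lambda$ acts on it by left convolution. So a matrix $t\in M_h(\Lambda)$ acts on the space $\cC_m^h$ of column vectors.

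\begin{lem}\label{lem:harris}
Let $c\in\Lambda$ with $v_p(c)=0$. The kernel of $c$ on the functions $H/H_m\to\ov{\F}_p$ has dimension $O(q_m/p^m)$. Consequently, for any non-zero $b\in\Lambda$, we have $\|bf\|=p^{-v_p(b)}\|f\|$ on a subspace of $\cC_m$ of codimension $O(q_m/p^m)$.
\end{lem}
\begin{proof}
This is a form of the estimate in \cite{Ha}. The kernel has the same dimension as $k[H/H_m]/c\,k[H/H_m]$. The associated graded of the latter is a quotient of $k[X_1,\dots,X_d]$ in which the $X_i^{p^{m-1}}$ and the symbol of $c$ vanish. It is thus spanned by those monomials with exponents less than $p^{m-1}$ which are not divisible by the leading monomial of the symbol. There are $O(q_m/p^m)$ of them. For the last assertion, scale $b$ to have valuation zero and lift a complement of the kernel of its reduction.
\end{proof}

\subsubsection{Slopes}
Fix $t\in M_h(\Lambda)$. The space $Q^h$ of row vectors is a left module over $Q[X]$, where the central variable $X$ acts as right multiplication by $t$. By the structure theorem over non-commutative principal ideal domains \cite[Ch.~3]{Ja}, it is a direct sum of cyclic modules. After clearing denominators we obtain rows $\rho_j\in\Lambda^h$ and integers $h_j\geq 1$ such that the $\rho_jt^i$ with $0\le i<h_j$ form a basis of $Q^h$, together with relations
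\begin{equation}\label{eq:rec}
\sum_{i=0}^{h_j}c_{j,i}\,\rho_jt^i=0,\qquad c_{j,i}\in\Lambda,\quad c_{j,h_j}\ne0.
\end{equation}
Let $B\in M_h(\Lambda)\cap\GL_h(Q)$ be the matrix whose rows are this basis.

Choose a polynomial over $\C_p$ whose $i$-th coefficient has valuation $v_p(c_{j,i})$. The valuations of its $h_j$ roots, collected over all $j$, will be called the \emph{slopes} of $t$. They are $h$ elements of $\Q\cup\{\infty\}$. If $s\in\Q$ is not a slope, then $v_p(c_{j,i})+is$ attains its minimum at a unique index $i=i_j(s)$. By the theory of Newton polygons,
\[
h^+(s):=\sum_ji_j(s)
\]
is the number of slopes greater than $s$.

\subsubsection{Defect}
Let $\cM$ be the unit ball of $\cC_m^h$. The \emph{defect} of a decomposition $\cC_m^h=\bigoplus_a\cV_a$ is the sum of the valuations of the elementary divisors of the inclusion
\[
\bigoplus_a(\cM\cap\cV_a)\subset\cM
\]
of free $\cO_{\C_p}$-modules. If $t$ acts on each $\cV_a$ by a scalar $t_a$, we write $\cV(I)$ for the sum of the $\cV_a$ with $v_p(t_a)\in I$.

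\subsection{Main result}
\begin{thm}\label{thm:eigen}
Suppose that for every $m$ there is a decomposition $\cC_m^h=\bigoplus_a\cV_a$ of defect $O(mq_m)$ such that $t$ acts on each summand by a scalar. Let $e(\mu)$ be the multiplicity of $\mu$ as a slope of $t$.
\begin{itemize}
\item[i)] There is $\delta_0>0$ such that, for every finite slope $\mu$, every $m$ and $0<\delta\le\delta_0$,
\[
\frac{\dim\cV((\mu-\delta,\mu+\delta))}{q_m}=e(\mu)+O\left(\sqrt{\frac{m}{\delta p^m}}\right),\qquad
\frac{\dim\cV(\{\infty\})}{q_m}=e(\infty)+O\left(\sqrt{\frac{m}{p^m}}\right).
\]
\item[ii)] The valuation of any eigenvalue of $t$ on $\cC_m^h$ is at least the smallest slope.
\end{itemize}
\end{thm}

The main step is the following pair of inequalities.

\begin{prop}\label{prop:count}
Let $\cC_m^h=\bigoplus_a\cV_a$ be a decomposition of defect $J$ such that $t$ acts on each summand by a scalar. Let $s$ be a rational number which is not a slope. Then for $0<\delta\le1$ and $R\ge1$,
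\[
\dim\cV([s+\delta,\infty])\le h^+(s)q_m+\Delta,\qquad
\dim\cV((-\infty,s-\delta])\le(h-h^+(s))q_m+\Delta,
\]
where
\[
\Delta=\frac JR+O\left(\frac{R\,q_m}{\delta\,p^m}\right).
\]
The implied constant depends only on $t$ and on a bound for $|s|$.
\end{prop}
\begin{proof}
Define a second norm on $\cC_m^h$ by $\|\sum x_a\|'=\max\|x_a\|$, for $x_a\in\cV_a$. Then $\|x\|\le\|x\|'$. Take a basis of $\cM$ adapted to the sublattice $\bigoplus(\cM\cap\cV_a)$. At most $J/R$ elementary divisors have valuation greater than $R$. Hence $\|x\|'\le p^R\|x\|$ on a subspace of codimension at most $J/R$.

Write $B^{-1}=b^{-1}B'$ with $b\in\Lambda$ and $B'\in M_h(\Lambda)$. Then $\|Bx\|\ge\|B'Bx\|=\|bx\|$. In view of Lemma \ref{lem:harris}, there is a subspace $Z\subset\cC_m^h$ of codimension at most $J/R+O(q_m/p^m)$ such that
\begin{equation}\label{eq:Z}
\|x\|'\le p^R\|x\|\quad\text{and}\quad\|Bx\|\ge p^{-v_p(b)}\|x\|\qquad(x\in Z).
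\end{equation}

Choose $z\in\C_p$ of valuation $s$ and put $u=t/z$. Put $C=v_p(b)+h|s|$, and let $N$ be the least integer such that $\delta(N-h)>R+C$. Thus $N=O(R/\delta)$. To $x\in\cC_m^h$ attach the array
\[
y(x)=(y_{j,k}),\qquad y_{j,k}=\rho_ju^kx\in\cC_m,\qquad 0\le k<N+h_j,
\]
equipped with the supremum norm. Call the entries with $k<i_j(s)$ the \emph{head} and those with $k\ge N+i_j(s)$ the \emph{tail}. They number $h^+(s)$ and $h-h^+(s)$, respectively. We have $\|y_{j,k}\|\le\|u^kx\|'$. Moreover, \eqref{eq:Z} gives
\begin{equation}\label{eq:lower}
\|y(x)\|\ge p^{-C}\|u^kx\|\qquad\text{if $k\in\{0,N\}$ and $u^kx\in Z$.}
\end{equation}

By \eqref{eq:rec}, we have $\sum_iz^ic_{j,i}\,y_{j,k+i}=0$ for $0\le k<N$. Divide this by a scalar of valuation $v_p(z^ic_{j,i})$ with $i=i_j(s)$. All the other coefficients then have positive valuation. So if $\|y(x)\|\le1$, the reduction of any entry outside the head and the tail is killed by one of finitely many fixed non-zero elements of $k[\![H]\!]$.

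Let $\mathcal{U}\subset\cC_m^h$ be a subspace on which $y$ is injective. The reduction of the unit ball of $y(\mathcal{U})$ has dimension $\dim\mathcal{U}$. Suppose that the tail of $y(x)$ has norm less than $\|y(x)\|$ for all non-zero $x\in\mathcal{U}$. Then all tails vanish in the reduction, and Lemma \ref{lem:harris} gives
\[
\dim\mathcal{U}\le h^+(s)q_m+O(Nq_m/p^m).
\]
If the hypothesis holds for the head instead, we get the same bound with $h-h^+(s)$ in place of $h^+(s)$.

First take $\mathcal{U}=\cV([s+\delta,\infty])\cap Z$. For non-zero $x\in\mathcal{U}$ and $k\ge N$, \eqref{eq:Z} and \eqref{eq:lower} give
\[
\|y_{j,k}\|\le p^{-\delta N}\|x\|'\le p^{R-\delta N}\|x\|<\|y(x)\|.
\]
This proves the first inequality.

Next, note that $u$ is invertible on $\cV((-\infty,s-\delta])$. Let $\mathcal{U}$ be the set of $x$ in this space with $u^Nx\in Z$. Its codimension there is at most the codimension of $Z$. For non-zero $x\in\mathcal{U}$ and $k<h$,
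\[
\|y_{j,k}\|\le p^{-\delta(N-h)}\|u^Nx\|'\le p^{R-\delta(N-h)}\|u^Nx\|<\|y(x)\|.
\]
This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
i) Let $\delta_0\le1$ be less than half of every gap between distinct finite slopes. Put $\epsilon=\sqrt{m/(\delta p^m)}$. We may assume that $\epsilon\le1$. Then $R:=\sqrt{m\delta p^m}\ge1$, and with this choice the error term in Proposition \ref{prop:count} is $O(\epsilon q_m)$. Apply the proposition with $\delta/2$ in place of $\delta$. Use the first inequality at some $s\in(\mu,\mu+\delta/2)$ and the second at some $s\in(\mu-\delta/2,\mu)$. We obtain
\begin{equation}\label{eq:atom}
\dim\cV((\mu-\delta,\mu+\delta))\ge e(\mu)q_m-O(\epsilon q_m).
\end{equation}

Let $a_j$ be the least $i$ with $c_{j,i}\ne0$, so that $\sum a_j=e(\infty)$. By \eqref{eq:rec}, the space $Q^ht^h$ lies in the span of the $\rho_jt^i$ with $a_j\le i<h_j$. Hence $b't^h=A_1A_2$ for a non-zero $b'\in\Lambda$ and matrices $A_1,A_2$ over $\Lambda$, where $A_2$ has $h-e(\infty)$ rows. Since $t$ is diagonalizable on $\cC_m^h$, Lemma \ref{lem:harris} gives
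\begin{equation}\label{eq:zero}
\dim\cV(\{\infty\})=\dim\ker t^h\ge e(\infty)q_m-O(q_m/p^m).
\end{equation}
The spaces in \eqref{eq:atom} and \eqref{eq:zero} are independent, and the main terms add up to $hq_m$. So the matching upper bounds hold as well. For the slope $\infty$ we take $\delta=\delta_0$.

ii) If all slopes are infinite, then $t^h=0$ by the above. Otherwise let $\mu$ be the smallest slope. Then $v_p(c_{j,h_j}^{-1}c_{j,i})\ge(h_j-i)\mu$. By \eqref{eq:rec} and induction on $k$, the entries of $\rho_jt^k$ have valuation at least $k\mu-O(1)$. The same then holds for the entries of $t^k=B^{-1}(Bt^k)$. So any eigenvalue $t_a$ satisfies $kv_p(t_a)\ge k\mu-O(1)$ for all $k$.
\end{proof}

\begin{remark}\label{rem:heis}
For a general $t$ the slopes do not control the eigenvalues. Let $H$ be the Heisenberg group generated by $x,y,z$, with $z$ central and $xyx^{-1}=yz^p$. The element $t=x(y-1)$ has the single slope $0$. Consider an irreducible representation of $H/H^{p^k}$, $k\geq 2$, on which $z$ has order $p^k$. There $t^{p^{k-1}}$ is an invertible multiple of $y^{p^{k-1}}-1$, which vanishes on one in $p$ of these representations. So a positive proportion of the eigenvalues are zero. See \cite{Bo} for the corresponding difficulty with non-normal operators over $\C$.
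\end{remark}

\section{Congruences between automorphic forms of $p$-power level}\label{s:cong}
In this section we bound the defect of the decomposition of $\cA_m$ into Hecke eigenspaces (cf.~Theorem \ref{thm:defect}).

\subsection{The set-up}\label{ss:forms}
Put $H=\Gamma_1$. This is a uniform group of dimension $n^2$, and $H_m=\Gamma_m$. By neatness, $G(\Q)\backslash G(\A_f)/U^p$ is a finite union of free orbits of $\GL_n(\F_\ell)\times H$. Cuspidality at $\ell$ is the vanishing of sums over unipotent radicals, which is a linear condition over $\Z$. Hence the $\Z$-valued functions form a lattice $\cA_m(\Z)$ in $\cA_m$. There are $H$-equivariant isomorphisms
\begin{equation}\label{eq:free}
\cA_m(\Z)\cong\{H/H_m\to\Z\}^h,
\end{equation}
compatible as $m$ varies, for some $h\geq 1$. We use them and $\iota$ to identify $\cA_m\otimes_{\C}\C_p$ with $\cC_m^h$.

Let $\pi$ be an automorphic representation of $G$ which meets $\cA_m$. We use the following facts.
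\begin{itemize}
\item[(B1)] There is a conjugate self-dual isobaric representation $\Pi$ of $\GL_n(\A_K)$, with the infinitesimal character of the trivial representation, which is the base change of $\pi$ at all split primes and at all primes outside $S$ (cf.~\cite{La}, \cite[Thm.~A.1]{Sh}). Since $\pi_\ell$ is supercuspidal, $\Pi$ is cuspidal.
\item[(B2)] The representation $\Pi$ is tempered at all finite places. It has a $p$-adic Galois representation $r_\Pi$, compatible with the local Langlands correspondence at all finite places not dividing $p$ (cf.~\cite[Thms.~1.1, 1.2]{Ca}).
\end{itemize}
Let $\Sigma$ be the set of places of $K$ above the split primes outside $S$. Let $\cH$ be the ring generated over $\Z$ by the spherical Hecke operators at these primes. It preserves $\cA_m(\Z)$ and acts semisimply on $\cA_m$. By (B2) and the Chebotarev density theorem, $\Pi$ is determined by its system of eigenvalues $\lambda_\Pi:\cH\to\C$. Let $\cA_m[\Pi]$ be the corresponding eigenspace and $\fF_m$ the set of $\Pi$ which occur.

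\subsubsection{Small Hecke operators}
For $w\in\Sigma$, let $\alpha_w$ be the Satake parameter of $\Pi_w$. The standard operator $T_{w,i}$ has eigenvalue $Nw^{i(n-i)/2}e_i(\alpha_w)$, where $e_i$ is the elementary symmetric polynomial. So $Nw^{i(i-1)/2}T_{w,i}$ has eigenvalue $e_i(Nw^{(n-1)/2}\alpha_w)$.

Let $\bk=(\kappa_w)_{w\in\Sigma}$ be a family of partitions with at most $n$ parts, almost all empty. Put
\[
N\bk=\prod_wNw^{|\kappa_w|},\qquad s_{\bk}(\Pi)=\prod_ws_{\kappa_w}(\alpha_w),
\]
where $s_\kappa$ is the Schur polynomial. Schur polynomials are integral polynomials in the $e_i$. Hence there is $T_{\bk}\in\cH$ such that $\lambda_\Pi(T_{\bk})=N\bk^{(n-1)/2}s_{\bk}(\Pi)$ for all $\Pi$. By temperedness $|s_\kappa(\alpha_w)|\le n^{|\kappa|}$, and so
\begin{equation}\label{eq:house}
|\lambda_\Pi(T_{\bk})|\le N\bk^{2n}
\end{equation}
for the complex absolute value.

\begin{prop}\label{prop:indep}
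There is a constant $A$ such that, for every $m$, the vectors $(\lambda_\Pi(T_{\bk}))_{N\bk\le p^{Am}}$ for $\Pi\in\fF_m$ are linearly independent.
\end{prop}
\begin{proof}
We first check that the analytic conductor of $\Pi\in\fF_m$ is $p^{O(m)}$. The archimedean component is fixed, and $\Pi$ is unramified outside $S$. Above $p$ it has a $\Gamma_m$-fixed vector, so its conductor exponent is at most $nm$. Since $H$ is a pro-$p$ group, a system of eigenvalues which occurs in $\cA_m(\Z)\otimes\ov{\F}_p$ also occurs in its $H$-invariants. By \eqref{eq:free}, these are $\cA_1(\Z)\otimes\ov{\F}_p$. So the $r_\Pi$ have only finitely many semisimplified reductions. These determine the Swan conductors away from $p$. By (B2), the conductor of $\Pi$ away from $p$ is therefore bounded.

For $\Pi,\Pi'\in\fF_m$, Cauchy's identity gives
\[
\sum_{\bk}s_{\bk}(\Pi)\ov{s_{\bk}(\Pi')}N\bk^{-s}=\prod_{w\in\Sigma}L(s,\Pi_w\times\Pi_w'^{\vee}).
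\]
The finite places outside $\Sigma$ lie above $S$ or have degree two. By temperedness, the product of their Euler factors is holomorphic and uniformly bounded above and below in $\mathrm{Re}(s)\ge3/4$.

In this half-plane $L(s,\Pi\times\Pi'^\vee)$ is holomorphic, except for a simple pole at $s=1$ when $\Pi=\Pi'$. Its conductor is $p^{O(m)}$ by \cite{BH}, and it satisfies the convexity bound. The residue at the pole is at least $p^{-O(m)}$ by \cite[Thm.~3]{Br}. Fix a non-zero smooth function $\beta\ge0$ supported in $[1/2,1]$. Mellin inversion and a shift of the contour to $\mathrm{Re}(s)=3/4$ give
\[
\sum_{\bk}s_{\bk}(\Pi)\ov{s_{\bk}(\Pi')}\,\beta(N\bk/X)=\delta_{\Pi,\Pi'}R_\Pi X+O(p^{A_1m}X^{3/4}),\qquad R_\Pi\ge p^{-A_1m},
\]
for a constant $A_1$. Note that $\#\fF_m\le hp^{mn^2}$. So for $X=p^{Am}$ with $A$ large, this Gram matrix is strictly diagonally dominant, and hence invertible.
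\end{proof}

\subsection{Main result}
\begin{thm}\label{thm:defect}
The decomposition $\cC_m^h=\bigoplus_{\Pi\in\fF_m}\cA_m[\Pi]\otimes\C_p$ has defect $O(mq_m)$.
\end{thm}
\begin{proof}
Enumerate the eigenspaces as $\cV_1,\cV_2,\dots$ so that their dimensions satisfy $d_1\ge d_2\ge\cdots$. Let $\lambda_a$ be the system of eigenvalues on $\cV_a$. Put
\[
\nu_a=\min\{v_p(\lambda_a(T)) : T\in\cH\otimes\cO_{\C_p},\ \lambda_b(T)=0\text{ for all }b<a\}.
\]
The minimum is attained, since $\cH$ acts through a finite $\Z$-algebra. Let $T_a$ attain it.

Let $x\in\cM\cap(\cV_1\oplus\dots\oplus\cV_a)$ have component $x_a$ in $\cV_a$. Then $\lambda_a(T_a)x_a=T_ax$ lies in $\cM\cap\cV_a$. Computing the defect along the flag $(\cV_1\oplus\dots\oplus\cV_a)_a$, we find that it is at most $\sum_ad_a\nu_a$.

For $e\ge1$, let $D=D_e$ be the number of indices $a$ with $d_a\ge e$. By Proposition \ref{prop:indep}, there are $\bk_1,\dots,\bk_D$ of norm at most $p^{Am}$ such that
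\[
\mathfrak{d}=\det(\lambda_a(T_{\bk_b}))_{1\le a,b\le D}\ne0.
\]
The sum $\nu_1+\dots+\nu_D$ is the valuation of the determinant of a triangular basis of the image of $\cH\otimes\cO_{\C_p}$ in $\cO_{\C_p}^D$. Hence it is at most $v_p(\mathfrak{d})$.

The eigenvalues are algebraic integers. The group $\mathrm{Aut}(\C)$ permutes the $\lambda_a$ and preserves their multiplicities, so it permutes $\lambda_1,\dots,\lambda_D$. Therefore $\mathfrak{d}^2$ is a non-zero rational integer. By \eqref{eq:house}, the complex absolute value of $\mathfrak{d}$ is at most $(Dp^{2nAm})^D$. It follows that $v_p(\mathfrak{d})=O(mD)$. Finally,
\[
\sum_ad_a\nu_a=\sum_{e\ge1}\sum_{a\le D_e}\nu_a=O\Bigl(m\sum_{e\ge1}D_e\Bigr)=O(mhq_m).\qedhere
\]
\end{proof}

\section{Central $L$-values as eigenvalues of an Iwasawa matrix}\label{s:theta}
This section interpolates the numbers $\sL(\Pi)$ (cf.~Theorem \ref{thm:operator}). Let $\breve{\Q}_p$ denote the completion of the maximal unramified extension of $\Q_p$. Write $[G]$ for $G(\Q)\backslash G(\A)$.

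\subsection{The set-up}
We recall the doubling method. Let $G^\square$ be the unitary group of $V\oplus(-V)$, and $i:G\times G\to G^\square$ the natural embedding. Let $P$ be the stabilizer of the diagonal, and $I(s,\chi)$ the degenerate principal series unitarily induced from $P$. The map $g\mapsto i(g,1)$ embeds $G$ as a dense open subset of $P\backslash G^\square$. In particular, at a finite place, any locally constant compactly supported function on $G(\Q_q)$ is of the form $f_q(i(\cdot,1))$ for a unique $f_q\in I_q(s,\chi)$.

The Siegel Eisenstein series is holomorphic at $s=0$. For $f\in I(0,\chi)$, let $E(\cdot,f)$ be its value there, and put
\[
\cK_f(g_1,g_2)=E(i(g_1,g_2),f)\,\chi^{-1}(\det g_2).
\]

\begin{itemize}
\item[(D1)] Let $f=\otimes f_v$ be the normalized spherical vector at the primes outside $S$. Suppose that $f_q(i(\cdot,1))$ has compact support for $q\in S\setminus\{p\}$. Let $\varphi\in\pi\cap\cA_m$. Then
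\[
\int_{[G]}\cK_f(g_1,\cdot)\varphi(g_1)\,dg_1
=b_S\,L^S(\tfrac12,\Pi\otimes\chi)\Bigl(\prod_{v\in S\cup\{\infty\}}\int_{G(\Q_v)}f_v(i(g,1))\pi_v(g)\,dg\Bigr)\varphi,
\]
for a constant $b_S\ne0$ independent of $\pi$ (cf.~\cite{PSR,Li,LR}). The integral at $p$ converges absolutely because $\pi_p$ is tempered (cf.~\cite[Lem.~7.2]{Ya}).

\item[(D2)] For a skew-Hermitian space $W_v$ of dimension $n$ over $K\otimes\Q_v$, let $\omega_v$ be the Weil representation of $G(\Q_v)\times\mathrm{U}(W_v)$. Both splittings are defined by $\chi$ (cf.~\cite{HKS}). Vectors $\xi_v,\xi_v'\in\omega_v$ determine a section $f_v\in I_v(0,\chi)$ with
\[
f_v(i(g,1))=\langle\omega_v(g)\xi_v,\xi_v'\rangle.
\]
For finite $v$ these sections span $I_v(0,\chi)$, as $W_v$ runs over the one or two isometry classes (cf.~\cite{KS}).

\item[(D3)] Let $f$ be attached to $\xi=\otimes\xi_v$ and $\xi'=\otimes\xi'_v$, for a collection $(W_v)$ with $W_\infty$ definite. If the collection does not come from a global space, then $\cK_f=0$. If it comes from $W$, then by the Siegel--Weil formula
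\[
\cK_f(g_1,g_2)=c_W\int_{[\mathrm{U}(W)]}\theta(\omega(g_1,g')\xi)\,\ov{\theta(\omega(g_2,g')\xi')}\,dg'.
\]
Here $\theta$ is the theta functional and $c_W\ne0$ (cf.~\cite{Ich,Tan}, \cite[\S\S8--9]{KR}, and \cite{Li} for the restriction to $G\times G$).
\end{itemize}
Since $\chi_\infty=(z/|z|)^{\pm n}$, the group $G(\R)$ fixes the vacuum vector $\xi_\infty$ for one of the two definite spaces $W_\infty$. We always take this $W_\infty$ and $\xi_\infty'=\xi_\infty$. Then $f_\infty(i(\cdot,1))$ is constant.

\subsection{Integrality of theta functions}
Let $\W$ be a definite skew-Hermitian space over $K$, regarded as a symplectic space over $\Q$. Let $\omega$ be the representation of its adelic Heisenberg group with central character $\psi$, and $\xi_\infty$ the vacuum vector. The two primes above $p$ decompose $\W\otimes\Q_p$ into two Lagrangians. If they are labelled $X$ and $Y$, then $\omega_p$ is realized on the Schwartz space $\mathcal{S}(X)$, with $X$ acting by translations and $Y$ by multiplication by characters.

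The next lemma is a version of the integrality of theta functions on an ordinary CM elliptic curve (cf.~\cite{BK}). We deduce it from the $q$-expansion principle.

\begin{lem}\label{lem:theta}
There is a labelling $(X,Y)$ with the following property. For every $\xi^p\in\bigotimes_{q\ne p}\omega_q$ and every compact set $X_0\subset X$, the numbers
\[
\iota\,\theta(\xi_\infty\otimes\xi^p\otimes1_D),\qquad D\subset X_0\text{ compact open in }X,
\]
form a bounded subset of a finite extension of $\breve{\Q}_p$. The labelling depends only on $\iota|_K$ and the sign of the form. It is reversed when $\iota$ is composed with complex conjugation.
\end{lem}
\begin{proof}
The vacuum vector corresponds to a complex structure on $\W\otimes\R$. For it, $K$ acts through an embedding $j:K\to\C$ which depends only on the sign of the form. Let $Y$ be the component of $\W\otimes\Q_p$ at the prime induced by $\iota\circ j$. This labelling has the last two properties.

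Decompose $\W$ into orthogonal $K$-lines. Then $\theta$ and $\xi_\infty$ are tensor products, $\xi^p$ is a finite sum of tensor products, and $D$ is a finite disjoint union of boxes. By the ultrametric inequality, we may assume that $\dim_K\W=1$.

Choose a unimodular lattice $\mathfrak{a}=\Z e_1+\Z e_2$ in $\W$ such that $\mathfrak{a}_p$ contains $X_0$ and is the sum of its intersections with $X$ and $Y$. Choose $k\in\mathrm{SL}(\mathfrak{a}_p)$ with $ke_1\in Y$ and $ke_2\in X$. Consider the CM elliptic curve
\[
\mathcal{E}=(\W\otimes\R)/\mathfrak{a}\cong\C/(\Z+\tau_0\Z),\qquad e_1\mapsto1.
\]
Via $\iota$ it has potentially good ordinary reduction, and $Y$ is the rational Tate module of its formal group.

Use the Schr\"odinger model $\mathcal{S}(\A)$ in which the line through $e_1$ acts by multiplication. Write $e(x)=e^{2\pi ix}$. Up to a constant independent of $D$, our vector is $e(\tau_0x^2/2)\otimes\xi^p\otimes\omega_p(k)1_{D'}$ for a compact open set $D'\subset\Z_p$. Put
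\[
\vartheta(\tau)=\sum_{x\in\Z}e(\tau x^2/2),\qquad
\Theta_D(\tau)=\vartheta(\tau)\sum_{x\in\Q}\xi^p(x)1_{D'}(x)e(\tau x^2/2).
\]
The function $1_{\Z_p}\otimes1_{D'}$ is fixed by the upper unipotent subgroup of $\mathrm{SL}_2(\Z_p)$ and by a principal congruence subgroup. So $\Theta_D$ is a modular form of weight one on the subgroup $\Gamma(M)\cap\Gamma_1(p^a)$ of $\mathrm{SL}_2(\Z)$, for some $a$. Here $M\geq 3$ is prime to $p$ and independent of $D$. The $q$-coefficients of $\Theta_D$ lie in the $\Z$-span of the finitely many values of $\xi^p$.

Take $\gamma\in\Gamma(M)$ with $\gamma k\equiv1\bmod p^a$. The invariance of the theta functional under $\gamma$ gives
\[
\vartheta(\tau_0)\,\theta(\xi_\infty\otimes\xi^p\otimes1_D)=\text{const}\cdot(\Theta_D|_1\gamma)(\tau_0),
\]
and $\vartheta(\tau_0)\ne0$. The number $(\Theta_D|_1\gamma)(\tau_0)$ is the value of $\Theta_D$ on $\mathcal{E}$, equipped with a fixed differential, a fixed level $M$ structure, and the point $ke_1/p^a$.

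Let $F/\breve{\Q}_p$ be a finite extension which contains the values of $\iota\xi^p$, and over which $\mathcal{E}$ has good reduction and the differential is defined. The residue field of $F$ is algebraically closed. So the level $M$ structure is defined over $\cO_F$, and the points $ke_1/p^a$ define an isomorphism $\mu_{p^\infty}\cong\mathcal{E}[p^\infty]^0$ over $\cO_F$.

By the $q$-expansion principle for level structures $\mu_{p^a}\hookrightarrow\mathcal{E}$ (cf.~\cite[Chs.~II, V]{Ka}), a form with $q$-expansion over $\cO_F$ takes a value in $\cO_F$ on this test object with a N\'eron differential. Our differential is a fixed multiple of a N\'eron differential, and the lemma follows.
\end{proof}

\subsection{Main result}\label{ss:operator}
Apply Lemma \ref{lem:theta} to $\W=V\otimes_KW$, for a global $W$ with the chosen $W_\infty$. The labelling does not depend on $W$. For one of the primes above $p$, which we call $\fp$, we may identify $X$ with $M_n(\Q_p)$ so that $g\in G(\Q_p)=\GL_n(K_\fp)$ acts on $\mathcal{S}(X)$ by
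\[
(\omega_p(g)\Phi)(x)=\chi_\fp(\det g)|\det g|^{-n/2}\Phi(g^{-1}x).
\]
A pair $(k,k')\in\GL_n(\Z_p)\times\GL_n(\Z_p)\subset G(\Q_p)\times\mathrm{U}(W_p)$ acts by $\Phi(x)\mapsto\Phi(k^{-1}xk')$. The model $\mathcal{S}(Y)$ is obtained by the Fourier transform $\widehat{\Phi}(y)=\int\Phi(x)\psi(\tr xy)\,dx$.

\begin{thm}\label{thm:operator}
There exist a finite extension of $\breve{\Q}_p$ with integer ring $\cO$, a constant $c\in\C^\times$ and a matrix $t\in M_h(\cO[\![H]\!])$ with the following property. For every $m$ and every $\Pi\in\fF_m$, the matrix $t$ acts on $\cA_m[\Pi]\otimes\C_p$ by the scalar $\pm\iota(c\,\sL(\Pi))$.
\end{thm}
\begin{proof}
Put $\Phi_m=p^{mn^2}1_{\Gamma_m}\in\mathcal{S}(X)$, so that
\[
\widehat{\Phi}_m(x)=\psi(\tr x)\,1_{p^{-m}M_n(\Z_p)}(x).
\]
Let $\Phi_m'\in\mathcal{S}(X)$ be the complex conjugate of $\widehat{\Phi}_m$. In the model $\mathcal{S}(Y)$, the vector $\Phi_m'$ is $p^{mn^2}1_{\Gamma_m}$.

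Define $f^{(m)}\in I(0,\chi)$ as follows. At $p$ it is attached to $(\Phi_m,\Phi_m')$. At $q\in S\setminus\{p\}$ it satisfies $f_q(i(\cdot,1))=1_{U_q}$. At infinity it is attached to the vacuum vector, and elsewhere it is spherical. Let $t_m$ be the operator with kernel $\cK_{f^{(m)}}$ on the functions on $G(\Q)\backslash G(\A_f)/U^p\Gamma_m$.

We first compute its eigenvalues. The function $\widehat{\Phi}_m$ is right $\Gamma_m$-invariant, and $\int\Phi_m\,dx=1$. Hence
\[
\langle\omega_p(g)\Phi_m,\Phi_m'\rangle=\chi_\fp(\det g)|\det g|^{n/2}\widehat{\Phi}_m(g).
\]
Put $\sigma=\Pi_\fp\otimes\chi_\fp$, which is tempered. The local functional equation \cite[Thm.~3.3]{GJ} gives
\[
\int\widehat{\Phi}_m(g)|\det g|^{n/2}\sigma(g)\,dg=\gamma(\tfrac12,\sigma^\vee,\psi)\int\Phi_m(g)\sigma(g^{-1})\,dg.
\]
On $\Gamma_m$-fixed vectors the last integral is the scalar $p^{mn^2}\mathrm{vol}(\Gamma_m)$, which does not depend on $m$. Also $\gamma(\frac12,\sigma^\vee,\psi)\gamma(\frac12,\sigma,\psi)=\pm1$. By (D1), the operator $t_m$ acts on $\cA_m[\Pi]$ by $\pm c'\sL(\Pi)$. Here $c'\neq0$ is independent of $m$ and $\Pi$, and the sign depends only on $\Pi$. In particular, $t_m$ preserves $\cA_m$ and commutes there with $H$, and $t_{m+1}=t_m$ on $\cA_m$.

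We next bound the matrix entries of $t_m$. They are the numbers $p^{-mn^2}\cK_{f^{(m)}}(g_1,g_2)$, up to a constant independent of $m$. By weak approximation, we may take $g_i=g_i^pk_i$ with $k_i\in\GL_n(\Z_p)$ and $g_i^p$ in a fixed finite subset of $G(\A_f^p)$.

By (D2) and (D3), the kernel $\cK_{f^{(m)}}$ is a finite sum of theta integrals, whose data away from $p$ do not depend on $m$. Each integrand is invariant under $\mathrm{U}(W)(\R)$, under a fixed tame level, and under $\Gamma_m\subset\mathrm{U}(W_p)$. So the integral over $[\mathrm{U}(W)]$ is a finite sum whose weights are fixed constants times $p^{-mn^2}$. We choose its representatives as we did for $G$. The two factors $p^{-mn^2}$ cancel the factors $p^{mn^2}$ in $\Phi_m$ and $\Phi_m'$. Thus every entry of $t_m$ is a sum of terms
\[
a\cdot\theta(\xi_\infty\otimes\xi^p\otimes1_D)\cdot\ov{\theta(\xi_\infty\otimes\xi'^p\otimes1_{D'})}.
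\]
Here $(a,W,\xi^p,\xi'^p)$ runs over a finite set independent of $m$. The set $D$ is compact open in $M_n(\Z_p)\subset X$, and $D'$ is compact open in $M_n(\Z_p)\subset Y$.

Apply Lemma \ref{lem:theta} for $\iota$ to the first theta value. Apply it for the composite of $\iota$ with complex conjugation to the second; this is possible because the labelling is then reversed. It follows that the entries of all the $\iota(t_m)$ lie in $p^{-e}\cO$, for a fixed $\cO$ and a fixed integer $e$.

Hence $p^e\iota(t_m)$ is an $H$-equivariant endomorphism of $\cA_m(\Z)\otimes\cO$. By \eqref{eq:free}, it is an element of $M_h(\cO[H/H_m])$. These elements are compatible, and their limit is the required $t$.
\end{proof}

\section{The $p$-adic valuation of central $L$-values}
This section completes the proof of Theorem \ref{thm:main}.

\subsection{A non-zero value}
\begin{prop}\label{prop:nonzero}
If the $U_q$ for $q\in S\setminus\{p,\ell\}$ are sufficiently small, then $\sL(\Pi)\ne0$ for some $m$ and some $\Pi\in\fF_m$.
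\end{prop}
\begin{proof}
Let $W$ be obtained from $V$ by multiplying the form by a square root of the discriminant of $K$, with the sign which gives the chosen $W_\infty$. Let $\xi_q$ be the spherical vector for $q\notin S$. Let $\xi_\ell\in\mathcal{S}(M_n(\Q_\ell))$ be supported on $\GL_n(\Z_\ell)$ and inflated from the character of a cuspidal representation of $\GL_n(\F_\ell)$. Its matrix coefficient has compact support.

For $q\in S\setminus\{p,\ell\}$ we also choose $\xi_q\ne0$ with a compactly supported matrix coefficient, as follows. Take a non-zero vector fixed by a small lattice $\mathfrak{b}\subset\W_q$, and let $\xi_q$ be its Heisenberg translate by some $w\in\W_q$. Regard $\W_q$ as a space of linear maps into $V_q$, and choose $w$ so that the compact set $w+\mathfrak{b}^\perp$ consists of isomorphisms. The vectors $\xi_q$ and $\omega_q(g)\xi_q$ are eigenvectors of $\mathfrak{b}\cap g\mathfrak{b}$, with characters given by $w$ and $gw$. They are orthogonal unless $gw-w\in\mathfrak{b}^\perp+g\mathfrak{b}^\perp$. In that case $g(w+\mathfrak{b}^\perp)$ meets $w+\mathfrak{b}^\perp$, which confines $g$ to a compact set.

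Put $\xi^p=\otimes_{q\ne p}\xi_q$. A non-zero vector of $\omega$ defines a non-zero continuous theta function on the Heisenberg group, and $\W+\W_p$ is dense in $\W\otimes\A$. Hence there is $\Phi\in\omega_p$ such that $\xi=\xi_\infty\otimes\xi^p\otimes\Phi$ satisfies $\theta(\xi)\ne0$.

Suppose that each $U_q$ fixes $\xi_q$. Then $g\mapsto\ov{\theta(\omega(g,1)\xi)}$ is a non-zero element of $\cA_m$ for large $m$. So there are $\pi$ and $\varphi\in\pi\cap\cA_m$ such that
\[
\varphi'(g')=\int_{[G]}\theta(\omega(g,g')\xi)\varphi(g)\,dg
\]
is non-zero at $g'=1$. Let $f$ be attached to $(\xi,\xi)$. By (D3),
\[
\iint\cK_f(g_1,g_2)\varphi(g_1)\ov{\varphi(g_2)}\,dg_1\,dg_2=c_W\int_{[\mathrm{U}(W)]}|\varphi'(g')|^2\,dg'\ne0.
\]
Now (D1) shows that $L^S(\frac12,\Pi\otimes\chi)\ne0$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t$ and $c$ be as in Theorem \ref{thm:operator}. By Theorem \ref{thm:defect}, the decomposition into Hecke eigenspaces satisfies the hypothesis of Theorem \ref{thm:eigen}. Let $\mu_1+v_p(c)<\dots<\mu_r+v_p(c)$ be the distinct finite slopes of $t$. Let $c_1,\dots,c_r,c_\infty$ be the multiplicities of these slopes and of $\infty$, divided by $h$. Since $\dim\cA_m=hq_m$, parts i) and ii) follow from Theorem \ref{thm:eigen}. Part iii) follows from ii) and Proposition \ref{prop:nonzero}.
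\end{proof}

\begin{remark}
Parts i) and ii) also hold, with possibly different constants $\mu_i$ and $c_i$, for the subfamily of forms fixed by the centre $Z_1$ of $\Gamma_1$. The proof is the same, with $H$ replaced by the uniform group $\Gamma_1/Z_1$. This subfamily contains only finitely many twists of any one form.
\end{remark}

\end{document}
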